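\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Gr}{\mathcal G}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title[The degenerate $\sigma_2$-Nirenberg problem]{The $\sigma_2$-Nirenberg problem on $\mathbb S^2$ with nonnegative and degenerate curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Lu and Lu proved compactness, and existence under a degree condition, for the $\sigma_2$-Nirenberg problem on $\Sp^2$ when the prescribed function satisfies $K>0$ and $|\nabla K|+|\Delta K|>0$. We extend both assertions to $K\ge0$, where the equation is degenerate elliptic. For existence we assume nothing on the zero set of $K$, and only $|\nabla K|+|\nabla^2K|>0$ elsewhere. This hypothesis cannot be dropped even at one point. We also replace the degree condition by a weaker one, which is optimal in every diffeomorphism class of generic Morse functions. For compactness we find the sharp dependence of the $C^0$ bound on the nondegeneracy constant. The proofs rest on identifying the problem with the centro-affine Minkowski problem for norms on $\mathbb C^2$.
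\end{abstract}

\maketitle

\section{Introduction}

Nirenberg asked which functions on the round sphere $(\Sp^2,g)$ are Gaussian curvatures of conformal metrics. Among the many works on this question, those closest to the present one are \cite{CY,CD,Han,CL,CGY,Ji,And}. Its fully nonlinear analogue, the $\sigma_k$-Nirenberg problem, was treated in \cite{CHY,LNW1,LNW2} in dimensions $n\ge3$, and by Li, Lu and Lu \cite{LLL} in dimension two.

For $g_u=e^ug$ put
\[
A_{g_u}=-\nabla^2u+\tfrac12du\otimes du-\tfrac14|\nabla u|^2g+g,
\]
and let $\sigma_2$ denote the product of the two eigenvalues. Given $K\ge0$, we consider
\begin{equation}\label{eqn}
\sigma_2(g_u^{-1}A_{g_u})=K,\qquad A_{g_u}\ge0\quad\text{on }\Sp^2 .
\end{equation}
A \emph{solution} is a function $u\in C^{1,1}(\Sp^2)$ satisfying \eqref{eqn} almost everywhere. If $K\in C^2$ is positive, solutions are of class $C^2$ (see Section \ref{sec2}), so they are the solutions of \cite{LLL}.

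Let $\Crit_-(K)$, $\Crit_0(K)$ and $\Crit_+(K)$ be the sets of critical points in $\{K>0\}$ at which $\Delta K$ is negative, zero and positive. The main theorem of \cite{LLL} concerns positive $K\in C^2$ with
\begin{equation}\label{nd}
|\nabla K|+|\Delta K|>0 .
\end{equation}
It states that the solutions are bounded in $C^2$, and that a solution exists if $\deg(\nabla K,\Crit_-(K))\ne1$. Here $\deg$ is the total index of $\nabla K$ in a small neighborhood of the indicated set.

We allow $K$ to vanish, and replace \eqref{nd} by the diffeomorphism invariant condition
\begin{equation}\label{wnd}
|\nabla K|+|\nabla^2K|>0\quad\text{on }\{K>0\}.
\end{equation}
The points of $\Crit_0(K)$ are then nondegenerate saddles. A \emph{superlevel component} is a connected component of $\{K>c\}$, where $c>0$ is not a critical value. Our main result is the following.

\begin{theo}\label{main}
Let $K\in C^2(\Sp^2)$, $K\ge0$, $K\not\equiv0$, satisfy \eqref{wnd}. If \eqref{eqn} has no solution, then $\{K>0\}$ is connected, and there is a set $S\subset\Crit_0(K)$ such that
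\begin{equation}\label{index}
\deg(\nabla K,\Crit_-(K)\cap\Omega)=1+\#(S\cap\Omega)\quad\text{for every superlevel component }\Omega .
\end{equation}
\end{theo}

\begin{rema}
Suppose that \eqref{nd} holds on $\{K>0\}$. Then a solution exists if $\{K>0\}$ is disconnected, or if $\deg(\nabla K,\Crit_-(K)\cap\Omega)\ne1$ for a single superlevel component $\Omega$. The existence theorem of \cite{LLL} is the case $K>0$, $\Omega=\Sp^2$.
\end{rema}

For the Gaussian curvature, conditions on $\Delta K$ at the critical points in a range of levels go back to \cite{CD,CY}; see also \cite{CL,Ji}. Condition \eqref{index} belongs to this tradition. Gaussian curvatures with zeros are treated in \cite{And}.

We turn to compactness. If $K\in C^{2,\alpha}$ and \eqref{nd} fails at $p\in\Sp^2\subset\R^3$, set
\[
D(p)=\int_{\Sp^2}\frac{\Delta K(q)}{|q-p|^2}\,dV_g(q).
\]
A nonlocal quantity of this kind is familiar from mean field equations \cite{CCL}.

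\begin{theo}\label{comp}
Let $K\in C^2(\Sp^2)$, $K\ge0$, $K\not\equiv0$, and let $0<\alpha<1$.
\begin{enumerate}
\item[(i)] If \eqref{nd} holds on $\Sp^2$, the solutions of \eqref{eqn} are bounded in $C^{1,1}$.
\item[(ii)] If $\max K=1$, $\|K\|_{C^{2,\alpha}}\le M$ and $|\nabla K|+|\Delta K|\ge\delta>0$, every solution satisfies
\[
\|u\|_{C^0}\le C(\alpha,M)/\delta .
\]
For large $M$, the right side cannot be replaced by $o(1/\delta)$.
\item[(iii)] The conclusion of (i) also holds if $K\in C^{2,\alpha}$ and, at each $p$ where \eqref{nd} fails, $D(p)\ne0$ and $D(p)\Delta K\ge-C|\nabla K|^\gamma$ near $p$ for some $C,\gamma>0$. In particular, it holds if $K$ is real analytic and satisfies \eqref{nd} on $\{K>0\}$.
\end{enumerate}
\end{theo}

The inequality in (iii) is automatic if $\nabla^2K(p)$ is invertible. We do not decide compactness when $D(p)=0$.

The next two theorems show that Theorem \ref{main} is sharp. Let $K_0$ be a Morse function with distinct critical values. For a saddle $p$, put $\omega(p)=-1$ if $p$ borders two components of $\{K_0>K_0(p)\}$. Otherwise $p$ borders two components of $\{K_0<K_0(p)\}$, and we put $\omega(p)=1$.

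\begin{theo}\label{iff}
Let $K_0\ge0$ be a smooth Morse function with distinct critical values, and assign a sign $s(p)\in\{-1,0,1\}$ to each saddle $p$. Consider all functions $K=K_0\circ\psi$, with $\psi$ a diffeomorphism, such that $\Delta K$ has sign $s(p)$ at $\psi^{-1}(p)$ for each saddle $p$. Then \eqref{eqn} is solvable for all these $K$ if and only if $s(p)=-\omega(p)$ for at least one saddle.
\end{theo}

If $K_0$ has $m$ local maxima and $n$ saddles, the degree condition of \cite{LLL} fails for $\binom n{m-1}$ of the $2^n$ patterns of nonzero signs. By Theorem \ref{iff}, exactly one pattern contains unsolvable functions.

\begin{theo}\label{ex}
There is a smooth $K>0$ for which \eqref{eqn} has no solution and which has exactly four critical points: a nondegenerate maximum, a nondegenerate minimum, a nondegenerate saddle with $\Delta K>0$, and a strict local maximum $p$ with $\nabla^2K(p)=0$.
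\end{theo}

For this $K$, \eqref{index} fails on a small superlevel component around $p$. If one counts $p$ in $\Crit_-(K)$ instead, it fails on $\Sp^2$. So \eqref{wnd} cannot be dropped.

Our starting point is that $A_{g_u}\ge0$ exactly when $e^{-u/4}$, lifted by the Hopf map, is a norm on $\mathbb C^2$. Equation \eqref{eqn} becomes the centro-affine Minkowski problem of Chou and Wang \cite{CW}, and John's lemma takes the place of blow-up analysis. In place of a gradient flow we iterate a curvature image operator, a device due to Petty and Lutwak and, with weights, to Ivaki; see \cite{Iv}. If there is no solution, the iteration maps the space of norms to a graph in $\Sp^2$, and this graph must be a tree. A local uniqueness statement shows that each point of $\Crit_0(K)$ can first be given a sign without creating solutions.

Section \ref{sec2} contains the reformulation and the second derivative estimate. Compactness is proved in Section \ref{sec3}, and $\Crit_0(K)$ is treated in Section \ref{sec4}. Section \ref{sec5} proves Theorem \ref{main}, and Section \ref{sec6} constructs the examples.

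\section{Convex bodies and a priori estimates}\label{sec2}

\subsection{Preliminaries}
Identify $\Sp^2$ with $\mathbb{CP}^1$, with stereographic coordinate $y=Z_1/Z_2$. Functions on $\Sp^2$ are regarded as circle invariant functions on $\Sp^3\subset\mathbb C^2$. On either sphere $d\theta$ is the uniform probability measure, so $d\theta=\pi^{-1}(1+|y|^2)^{-2}dy$ on $\Sp^2$.

A \emph{norm} always means a complex norm $h$ on $\mathbb C^2$. It is the support function of a convex body in $\R^4$. Let $V(h)$ and $S_h$ be the volume and surface area measure of this body, normalized to be $1$ and $d\theta$ for the unit ball. Then $V(h)=\int h\,dS_h$ and $V(h\circ A)=|\det A|^2V(h)$ for $A\in GL_2(\mathbb C)$. If $h\in C^{1,1}(\Sp^3)$, then $S_h=\det W\,d\theta$, where $W=\nabla^2_{\Sp^3}h+hI$. Mixed volumes, and $S_h$ in the weak topology, are continuous under uniform convergence of $h$.

We use the following classical facts; see \cite{Sch} for the first three.
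\begin{enumerate}
\item[(P1)] (John) There is $A\in SL_2(\mathbb C)$ with $\max_{\Sp^3}h\circ A\le2\min_{\Sp^3}h\circ A$.
\item[(P2)] (Minkowski) $\int h'\,dS_h\ge V(h)^{3/4}V(h')^{1/4}$, with equality only for proportional norms. (Blaschke--Santal\'o) $P(h):=V(h)\int h^{-4}d\theta\le1$.
\item[(P3)] (Minkowski problem) For each bounded $f\ge0$ on $\Sp^2$ with $\int f\,d\theta>0$, there is a unique norm with $S_h=f\,d\theta$. It depends continuously on $f\,d\theta$ in the weak topology.
\item[(P4)] (\cite{Caf,ChY}) If $f>0$ and $f\in C^{k,\alpha}$, with $k\ge0$ and $0<\alpha<1$, then $h\in C^{k+2,\alpha}(\Sp^3)$.
\end{enumerate}
The complex forms of (P1) and (P3) follow from the real ones. Indeed, the John ellipsoid and the even solution of the Minkowski problem are unique, hence circle invariant.

\subsection{Reformulation of the equation}
Associate with $u$ the function $h(Z)=|Z|e^{-u/4}$. With $w(y)=h(y,1)^2$ we have
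\begin{equation}\label{flat}
g_u=4w^{-2}|dy|^2,\qquad g_u^{-1}A_{g_u}=\frac w2B(w),\qquad B(w):=\nabla^2w-\frac{|\nabla w|^2}{2w}I .
\end{equation}
By the first formula, replacing $h$ by $h\circ A$, $A\in SL_2(\mathbb C)$, pulls $g_u$ back by the M\"obius map of $A$.

\begin{lemm}\label{dict}
A function $u\in C^{1,1}$ solves \eqref{eqn} if and only if $h$ is a norm and
\begin{equation}\label{mink}
S_h=Kh^{-5}d\theta .
\end{equation}
\end{lemm}

\begin{proof}
We claim that, at each point of twice differentiability, $A_{g_u}\ge0$ is equivalent to $D^2(h^2/2)\ge0$, and $\sigma_2=\det D^2(h^2/2)$. The claim is invariant under $SL_2(\mathbb C)$. So we may take the point to be $Z=(0,1)$, with $w(0)=1$ and $\nabla w(0)=0$. Since $h^2=|Z_2|^2w(Z_1/Z_2)$, at this point
\[
D^2(h^2/2)=\tfrac12\nabla^2w(0)\oplus I=g_u^{-1}A_{g_u}\oplus I .
\]
This proves the claim. Finally, $\det D^2(h^2/2)=h^5\det W$ on $\Sp^3$ for any $1$-homogeneous $h>0$.
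\end{proof}

A norm satisfying \eqref{mink} is called a \emph{generalized solution}. It satisfies
\begin{equation}\label{scale}
V(h)=\int Kh^{-4}d\theta .
\end{equation}
If $K\in C^1$ is positive, it is of class $C^2$ by (P4).

Let $\X$ be the space of norms modulo positive factors, with the uniform topology. We identify the class of $h$ with the probability measure $\mu_h$ proportional to $h^{-4}d\theta$, the normalized area measure of $g_u$. We call $\mu_h$ a (generalized) solution if some multiple of $h$ is one. The function $P$ is M\"obius invariant on $\X$, and $\inf_\X P>0$ by (P1). Put
\[
F(\mu)=F_K(\mu)=\int K\,d\mu,\qquad J=PF .
\]
For bounded $K\ge0$ with $\int K\,d\theta>0$, define $T:\X\to\X$ by $S_{Th}=Kh^{-5}d\theta$. By (P3), $Th$ is continuous in $h$ and $K$. By (P2), it is the unique minimizer in $\X$ of
\begin{equation}\label{Q}
Q_h(h')=V(h')^{-1/4}\int\frac{h'}hK\,d\mu_h .
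\end{equation}
Hence $T$ commutes with M\"obius maps acting on both $h$ and $K$. Its fixed points are the generalized solutions.

\begin{lemm}[cf.\ \cite{Iv}]\label{mono}
$J(T\mu)>J(\mu)$ unless $T\mu=\mu$.
\end{lemm}

\begin{proof}
Normalize $V(h)=V(Th)=1$ and let $v=Th/h\not\equiv1$. By \eqref{Q}, $\int(v-1)Kh^{-4}d\theta<0$. Since $v^{-4}\ge1-4(v-1)$, we get $\int K(Th)^{-4}d\theta>\int Kh^{-4}d\theta$.
\end{proof}

\subsection{Kazdan--Warner type identity}
Let $h$ be a generalized solution with $K\in C^1$. Let $h_s=h\circ e^{sA}$, where $\tr A=0$. Then $\int h_sKh^{-5}d\theta$ is minimal at $s=0$. As $h$ is Lipschitz, we may differentiate under the integral to get $\frac d{ds}\big|_{s=0}\int Kh_s^{-4}d\theta=0$. After a change of variables this is the identity of \cite{LLL,CW}:
\begin{equation}\label{KW}
\int X(K)\,d\mu_h=0\quad\text{for every conformal Killing field }X .
\end{equation}

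\subsection{Second derivative estimate}
The next estimate needs no positive lower bound on $K$. The computation is modeled on Weyl's estimate for the embedding problem; compare \cite{GL}.

\begin{prop}\label{C11}
Let $K\in C^2$, $K\ge0$. Solutions of \eqref{eqn} satisfy $\|u\|_{C^{1,1}}\le C$, where $C$ depends only on upper bounds for $\|u\|_{C^0}$ and $\|K\|_{C^2}$.
\end{prop}

\begin{proof}
Let $v$ be smooth with $A=A_{g_v}\ge0$, and compute in the metric $g_v$. The tensor $A$ is Codazzi \cite[Proposition 4.1]{LLL}. Its trace $H=e^{-v}(2-\Delta_gv)$ is twice the Gaussian curvature. Simons' identity for Codazzi tensors, with $|A|^2=H^2-2\sigma_2$, reads
\[
(Hg_v-A)^{ij}\nabla_{ij}H=\Delta\sigma_2+|\nabla A|^2-|\nabla H|^2+\tfrac12H(H^2-4\sigma_2).
\]
Therefore
\begin{equation}\label{weyl}
H(H^2-4\sigma_2)\le-2e^{-v}\Delta_g\sigma_2\quad\text{at a maximum point of }H .
\end{equation}

Now let $u$ be a solution and $N=\|u\|_{C^{1,1}}$. Convexity of $h$ gives $|\nabla u|\le C$. Choose smooth $f_j>0$ converging uniformly to $Kh^{-5}$, with $\|f_j\|_{C^2}\le C(1+N)$. The norms $h_j=e^{-v_j/4}$ with $S_{h_j}=f_jd\theta$ are smooth, converge to $h$, and are bounded in $C^1$. For $v_j$ we have $\sigma_2=f_jh_j^5$, so \eqref{weyl} gives $(\max H)^3\le C(1+\max H+N)$. Since $0\le A\le Hg_{v_j}$, it follows that $\|v_j\|_{C^2}^3\le C(1+N)$. In the limit, $N^3\le C(1+N)$.
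\end{proof}

\begin{lemm}\label{limit}
Let $K_j\ge0$ be uniformly bounded and converge a.e.\ to $K$, with $\int K\,d\theta>0$. Let $h_j$ be generalized solutions for $K_j$ whose classes converge in $\X$. Then $h_j$ converges to a generalized solution for $K$. If $K$ is constant, the limit metric is round.
\end{lemm}

\begin{proof}
The scale factors converge by \eqref{scale}, and \eqref{mink} passes to the limit. The last assertion is a known Liouville type theorem \cite{EGM,LLL2}. Here it follows from (P4) and \eqref{weyl}, which give $H^2\le4\sigma_2$ and hence $H\equiv2\sqrt K$.
\end{proof}

\section{Compactness Result}\label{sec3}

\subsection{One point concentration}
Fix a stereographic coordinate $y$. In coordinate expressions $\nabla$ and $\Delta$ are Euclidean. Let $\Y$ be the set of $\nu\in\X$ with
\begin{equation}\label{center}
\int y\,d\nu=0,\qquad\int\frac{1-|y|^2}{1+|y|^2}\,d\nu=0 .
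\end{equation}
Write $(x,t,\nu)$ for the image of $\nu$ under $y\mapsto x+ty$. Identify points of $\Sp^2$ with Dirac masses, and give $\overline\X=\X\cup\Sp^2$ the weak topology of measures. We set $(x,0,\nu)=x$.

\begin{lemm}\label{john}
The set $\Y$ is compact, and $\R^2\times(0,\infty)\times\Y\to\X$ is a homeomorphism. Every $\nu=m\,d\theta\in\Y$ satisfies $C^{-1}\le m\le C$ and $|\nabla_gm|\le C$.

The space $\overline\X$ is compact and contains $\X$ as an open subspace. A sequence in $\X$ converges to $q\in\R^2$ if and only if $(x,t)\to(q,0)$. In that case its densities tend to zero uniformly away from $q$, and $\osc u=4|\ln t|+O(1)$.
\end{lemm}

\begin{proof}
Every M\"obius map is a rotation of $\Sp^2$ followed by a map $y\mapsto x_0+t_0y$. So by (P1), each $\mu\in\X$ is the image under such an affine map of a measure with density in $[1/16,16]$. The first condition in \eqref{center} forces $x=\int y\,d\mu$. The second determines $t$, since $\int\frac{t^2-|y-x|^2}{t^2+|y-x|^2}d\mu$ increases strictly from $-1$ to $1$. Both $x$ and $t$ are continuous in $\mu$. The density bounds give $|x-x_0|\le Ct_0$ and $C^{-1}\le t/t_0\le C$. This bounds $m$ above and below. Convexity of the norm then gives the gradient bound and the compactness of $\Y$.

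A divergent sequence of M\"obius maps has a subsequence converging to a constant off one point. So a sequence leaving every compact subset of $\X$ subconverges to a Dirac mass, which gives the assertions on $\overline\X$. The rest follows because the density of $(x,t,\nu)$ with respect to $d\theta$ is comparable to $t^2(1+|y|^2)^2(t^2+|y-x|^2)^{-2}$.
\end{proof}

The round measures are the $(x,t,d\theta)$. We have $F_k(x,t,\nu)=\int k(x+ty)\,d\nu(y)$, so \eqref{KW} gives
\begin{equation}\label{KW2}
\nabla_xF_K=0,\qquad\partial_tF_K=0\qquad\text{at every solution.}
\end{equation}
The following expansions do not use the equation. Put
\begin{equation}\label{I}
I_k(x,t)=2\int_{\R^2}\frac{(z-x)\cdot\nabla k(z)}{(t^2+|z-x|^2)^2}\,dz=\int_{\R^2}\frac{\Delta k(z)}{t^2+|z-x|^2}\,dz .
\end{equation}

\begin{lemm}\label{expand}
Let $0<r<1$, and let $k\in C^2(\Sp^2)$ satisfy $\|\nabla_gk\|_{L^1(\Sp^2)}+\|\nabla k\|_{C^1(B_{2r})}\le M$. For $|x|\le r$, $0<t\le r$, $\nu=m\,d\theta\in\Y$ and $a=m(\infty)$,
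\begin{align}
|\nabla_xF_k-\nabla k(x)|&\le C_rMt,\label{e1}\\
\Big|\frac{\partial_tF_k}t-\frac a{2\pi}I_k\Big|&\le C(\osc m)^{1/2}\Big(\sup_{B_{2r}}|\nabla^2k|+C_rMt^{1/2}\Big).\label{e2}
\end{align}
If $k_j$ satisfy the same bound, $k_j\to k$ in $C^2(B_{2r})$ and $(x_j,t_j)\to(0,0)$, then, uniformly in $\nu$,
\begin{equation}\label{e3}
\partial_tF_{k_j}(x_j,t_j,\nu)=a\,t_j|\ln t_j|\,(\Delta k(0)+o(1)).
\end{equation}
\end{lemm}

\begin{proof}
Let $E(y)=\nabla k(x+ty)-\nabla k(x)$. For $|y|\le r/t$ we have $|E|\le t|y|\sup_{B_{2r}}|\nabla^2k|$. For $\beta>2$, the substitution $z=ty$ gives
\[
\int_{|y|>r/t}|E|\,|y|^{-\beta}dy\le C_{r,\beta}Mt^{\beta-2}.
\]
The left side of \eqref{e1} is $|\int E\,d\nu|$, so \eqref{e1} follows with $\beta=4$. Since $\int y\,d\nu=\int y\,d\theta=0$,
\[
\partial_tF_k=\int y\cdot\nabla k(x+ty)\,d\nu=\frac{at}{2\pi}I_k+\int y\cdot E\,(m-a)\,d\theta .
\]
As $m$ is Lipschitz on $\Sp^2$, $|m-a|\le C(\osc m)^{1/2}(1+|y|)^{-1/2}$. This gives \eqref{e2}, with $\beta=7/2$. Finally, integration by parts on $B_r(x)$ shows that $I_k=\int_{B_r(x)}\Delta k\,(t^2+|z-x|^2)^{-1}dz+O(C_rM)$, which yields \eqref{e3}.
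\end{proof}

\begin{prop}\label{blow}
Let $K_j\ge0$ converge in $C^2$ to $K\not\equiv0$. Let $u_j$ be solutions for $K_j$, with measures $\mu_j$. Along a subsequence, one of the following holds.
\begin{enumerate}
\item[(a)] The $u_j$ are bounded in $C^{1,1}$ and converge to a solution for $K$.
\item[(b)] $\mu_j\to p\in\Sp^2$, where $\nabla K(p)=0$ and $\Delta K(p)=0$.
\end{enumerate}
In case (b), in a coordinate centered at $p$, we have $|\nabla K_j(x_j)|\le Ct_j$. If moreover $K_j$ is bounded in $C^{2,\alpha}$, then
\begin{equation}\label{rate}
\Delta K_j(x_j)\,|\ln t_j|\to-\tfrac2\pi D(p).
\end{equation}
\end{prop}

\begin{proof}
If $\mu_j$ converges in $\X$, Lemma \ref{limit} and Proposition \ref{C11} give (a). Otherwise we may assume $\mu_j\to p$. Then everything except \eqref{rate} follows from \eqref{KW2}, \eqref{e1} and \eqref{e3}.

If $K(p)>0$, Lemma \ref{limit} applied to $K_j(x_j+t_j\,\cdot)$ shows that $\osc m_j\to0$. If $K(p)=0$, then $\nabla^2K(p)$ is nonnegative and trace free, hence zero. In both cases \eqref{e2} gives $I_{K_j}(x_j,t_j)\to0$; in the second we let $r\to0$ after $j\to\infty$. Now
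\[
I_{K_j}(x_j,t_j)=\int\frac{\Delta K_j(x_j+z)-\Delta K_j(x_j)1_{B_1}(z)}{t_j^2+|z|^2}\,dz+\pi\Delta K_j(x_j)\ln(1+t_j^{-2}).
\]
By dominated convergence the integral tends to $\int|z|^{-2}\Delta K\,dz$. This equals $4D(p)$, since $4|q-p|^{-2}=1+|y|^{-2}$ and $\int\Delta K\,dy=0$.
\end{proof}

If $\nabla K(p)=0$ and $\nabla^2K(p)=0$, integrating by parts twice gives
\begin{equation}\label{Dpos}
D(p)=\int_{\R^2}(K(y)-K(0))\,|y|^{-4}dy .
\end{equation}

\subsection{Proof of Theorem \ref{comp}}
Part (i) is immediate from Proposition \ref{blow}.

Suppose the bound in (ii) fails, so that $\delta_j\|u_j\|_{C^0}\to\infty$ for some $K_j$. Along a subsequence $K_j$ converges in $C^2$ and case (b) occurs. Then $\delta_j\le C/|\ln t_j|$ by \eqref{rate} and the bound on $\nabla K_j(x_j)$. By \eqref{scale},
\[
e^{-2\max u_j}\le\int K_j\,d\theta\le e^{-2\min u_j}.
\]
Hence $\|u_j\|_{C^0}\le\osc u_j+C\le C|\ln t_j|$, a contradiction. Sharpness is proved after Lemma \ref{branch}.

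In (iii), case (b) with $K_j=K$ would give $D(p)\Delta K(x_j)|\ln t_j|\ge-Ct_j^\gamma|\ln t_j|\to0$. This contradicts \eqref{rate}. Finally, let $K$ be analytic and let \eqref{nd} fail at a zero $p$. Then $\nabla^2K(p)=0$, so $D(p)>0$ by \eqref{Dpos}. Let $d$ be the distance to $\{K=0\}$. Since $\Delta K\ge0$ on that set, $\Delta K\ge-Cd$. The {\L}ojasiewicz inequalities \cite{Loj} give $d^{N}\le CK$ and $K\le C|\nabla K|$ near $p$, for some $N$. So the hypothesis of (iii) holds. \qed

\section{Saddles with vanishing Laplacian}\label{sec4}

Let $K$ be as in Theorem \ref{main} and let $c>0$. The set $\Crit_0(K)\cap\{K\ge c\}$ is finite; call its points $p_1,\dots,p_N$. Choose smooth functions $\chi_l$ equal to $|y|^2$ near $p_l$, in a stereographic coordinate centered there. We take their supports disjoint, contained in $\{K>0\}$, and free of other critical points. Put
\[
K_e=K+\sum_le_l\chi_l,\qquad|e|=\max_l|e_l| .
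\]
For small $e$, $K_e\ge K/2$, and $K_e$ has the same critical points and critical values as $K$.

\begin{prop}\label{sign}
If \eqref{eqn} has no solution, there is $\varsigma\in\{\pm1\}^N$ such that, for all small $\delta>0$, the equation for $K_{\delta\varsigma}$ has no solution with $J\ge c$.
\end{prop}

We work in the coordinate at $p_1$, and write $H=\nabla^2K(0)$. Fix small $r,\eta>0$ such that $K_e\ge K(p_1)/2$ and $|I-H^{-1}\nabla^2K_e|\le1/2$ on $B_{2r}$ whenever $|e|\le\eta$. By \eqref{e1},
\begin{equation}\label{newton}
|x-H^{-1}\nabla_xF_{K_e}|\le\tfrac12|x|+Ct\qquad(|x|\le r,\ t\le r).
\end{equation}
In particular, solutions in this range satisfy $|x|\le Ct$.

\subsection{Solutions at a prescribed scale}
Let $\mathcal E(t)$ be the set of $s\in[-\eta,\eta]$ for which $K+s\chi_1$ has a solution $(x,t,\nu)$ with $|x|\le r$.

\begin{lemm}\label{branch}
For small $t$ the set $\mathcal E(t)$ is nonempty, and $\sup_{s\in\mathcal E(t)}|s|\to0$ as $t\to0$.
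\end{lemm}

\begin{proof}
The second assertion follows from Proposition \ref{blow}. For the first, let $\mathcal C$ be the compact convex set of norms with $C^{-1}\le h\le1$ on $\Sp^3$. For large $C$ it contains the representative with maximum $1$ of each element of $\Y$. Fix $\epsilon>0$. Given $(h,x,s)\in\mathcal C\times\overline B_r\times[-\eta,\eta]$, let $\nu$ be the $\Y$-component of $\mu_h$, and let $\mu=(x,t,\nu)$. Form $T$ and $F$ with $k=K+s\chi_1+\epsilon$. Map $(h,x,s)$ to
\[
\big(\text{the $\Y$-component of }T\mu,\quad x-H^{-1}\nabla_xF(\mu),\quad\Pi(s-\partial_tF(\mu))\big),
\]
where $\Pi$ is the nearest point projection onto $[-\eta,\eta]$. For small $t$, independently of $\epsilon$, this is a continuous self-map by \eqref{newton}. Schauder's theorem gives a fixed point. There $\nabla_xF=0$, so $|x|\le Ct$. By \eqref{e3}, $s=\pm\eta$ would give $\pm\partial_tF>0$, which is impossible at a fixed point. Hence $|s|<\eta$ and $\partial_tF=0$.

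Now let $h$ denote a norm representing $\mu$. Since $T\mu$ and $\mu$ have the same $\Y$-component, $Th=h\circ A_0$ for an upper triangular matrix $A_0$ with positive diagonal. On the convex cone of such matrices, the function
\[
\Lambda(A)=\int\frac{h\circ A}hk\,d\mu-(\det A)^{1/2}\int k\,d\mu
\]
is convex and $1$-homogeneous, with $\Lambda(I)=0$. Its derivative at $I$ in a trace free direction $A$ is $-\frac14\frac d{d\tau}\big|_{\tau=0}F(\mu_{h\circ e^{\tau A}})$. This vanishes because $\nabla_xF=0$ and $\partial_tF=0$. Thus $\Lambda\ge0$, and so $Q_h(Th)\ge Q_h(h)$. By uniqueness of the minimizer of \eqref{Q}, $T\mu=\mu$. As $k>0$, $\mu$ is a solution. Let $\epsilon\to0$ with $t$ fixed, and apply Proposition \ref{blow}.
\end{proof}

\begin{proof}[Sharpness in Theorem \ref{comp}(ii)]
Take a smooth positive Morse function $K$ with $\max K=1$, $\Crit_0(K)=\{p_1\}$ and $D(p_1)\ne0$. The last condition can be arranged by a perturbation away from $p_1$. Let $s\in\mathcal E(t)$ and $t\to0$. Since $|x|\le Ct$, \eqref{rate} gives $4s|\ln t|\to-2D(p_1)/\pi$. Near $p_1$, the gradient of $K+s\chi_1$ has length at least $|y|/C$ and its Laplacian is $4s+O(|y|)$. So we may take $\delta=|s|/C$. The solution has $\|u\|_{C^0}\ge\frac12\osc u\ge|\ln t|\ge1/(C\delta)$.
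\end{proof}

\subsection{Local uniqueness}

\begin{lemm}\label{unique}
Consider sequences of solutions $(x,t,\nu)$ for $K_e$ and $(x',t,\nu')$ for $K_{e'}$, with the same $t$, such that $x,x',t,e,e'\to0$. Then $|e_1-e_1'|\le o(1)|e-e'|$.
\end{lemm}

\begin{proof}
We may assume $K(p_1)=1$. Put $L=|\ln t|$, $k=K_e(x+t\,\cdot)$ and $k'=K_{e'}(x'+t\,\cdot)$. Let $h,h'\in C^{1,1}$ be the solutions for $k,k'$ that represent $\nu,\nu'$. By Lemma \ref{limit}, $h,h'\to1$ uniformly. We have $|\chi_l(z)|\le C\min(|z|^2,1)$ and $|\nabla K_e(z)|\le C\min(|z|,|z|^{-2})$. So for $|\tilde x|\le Ct$, with norms in $L^2(d\theta)$,
\begin{equation}\label{L2}
\|\chi_l(\tilde x+ty)\|\le Ct,\qquad\|\nabla K_e(\tilde x+ty)\|\le Ct\sqrt L,\qquad\|y\cdot\nabla K_e(\tilde x+ty)\|\le C .
\end{equation}
Let $v=h'/h$ and $n=\|v-1\|$. We claim that
\begin{equation}\label{claim}
n\le C\big(t|e-e'|+t\sqrt L\,|x-x'|\big).
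\end{equation}
Suppose instead that the bracket is $o(n)$ along a subsequence. Then $\|k-k'\|=o(n)$ by \eqref{L2}. Put $\zeta=(v-1)/n$. Steps 1--3 derive a contradiction.

\emph{Step 1: an equation for $v$.} Let $W,W'$ be the matrices associated with $h,h'$ on $\Sp^3$. Write
\[
\operatorname{cof}(W+sW')=M_0+2sM_1+s^2M_2,\qquad\det(W+sW')=\sum_i\binom3is^iD_i .
\]
The $M_i$ are nonnegative and weakly divergence free. Also $\tr(M_iW)=3D_i$ and $\tr(M_iW')=3D_{i+1}$. Hence $\operatorname{div}(h^2M_i\nabla v)=3h(D_{i+1}-vD_i)$. Multiply by $v^{-i-1}$ and sum. The right side telescopes, and for Lipschitz $\phi$ we get
\begin{equation}\label{weak}
-\frac13\sum_{i=0}^2\int h^2M_i\big(\nabla\zeta,\nabla(v^{-i-1}\phi)\big)d\theta=\int h^{-4}\,\frac{v^{-8}k'-k}n\,\phi\,d\theta .
\end{equation}
Taking $\phi=\zeta$ and using $v\to1$ gives $\int M_i(\nabla\zeta,\nabla\zeta)\,d\theta\le C$.

The nonnegative function $\tr W-3(\det W)^{1/3}$ has integral $3\int(h-(kh^{-5})^{1/3})d\theta\to0$, and $\det W\to1$ in measure. So $W\to I$ in measure, and the same holds for $W'$ and the $M_i$. By continuity of mixed volumes, $\int\tr M_i\,d\theta\to3$. Therefore $\tr W$ and $\tr M_i$ converge to $3$ in $L^1$.

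\emph{Step 2: compactness of $\zeta$.} On $G=\{|y|\le r/t\}$ we have $\det W\ge1/C$, so $|\nabla\zeta|^2\le C(\tr W)M_0(\nabla\zeta,\nabla\zeta)$ there. Everywhere, $|M_i\nabla\zeta|^2\le(\tr M_i)M_i(\nabla\zeta,\nabla\zeta)$. By the Cauchy--Schwarz inequality, $1_G\nabla\zeta$ and $M_i\nabla\zeta$ are uniformly integrable.

The set $G\subset\Sp^2$ is the complement of a small disc, so the Sobolev embedding $W^{1,1}(G)\subset L^2(G)$ has a uniform constant. Applying it to $(|\zeta|-\lambda)_+$ with $\lambda$ large shows that $1_G\zeta^2$ is uniformly integrable. Along a subsequence, $1_G\zeta\to\zeta_*$ in $L^2$ and $1_G\nabla\zeta\rightharpoonup\nabla\zeta_*$ in $L^1$, where $\zeta_*\in W^{1,1}(\Sp^2)$. On the annulus $r/(2t)\le|y|\le r/t$, whose spherical size is comparable to $t$, we have $\|\zeta\|_{L^2}+\|\nabla_g\zeta\|_{L^1}\to0$. So this annulus contains a circle $|y|=R$ on which $t\sup|\zeta|\to0$.

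In the cap $|y|\ge R$, where $k$ may vanish, we use the maximum principle. For $|z|\le1/R$ put
\[
w(z)=h(1,z)^2,\qquad w'(z)=h'(1-bz,z)^2,\qquad b=(x'-x)/t=O(1).
\]
These represent the two solutions in one chart. They tend to $1$ and have bounded gradients. By \eqref{flat} and $|\sqrt{K_e}-\sqrt{K_{e'}}|\le C|e-e'|$,
\[
\big|\sqrt{\det B(w)}-\sqrt{\det B(w')}\big|\le C\kappa,\qquad\kappa:=\sup|w-w'|+|e-e'| .
\]
Suppose that $\kappa>0$ and that $w'-w+C_1\kappa|z|^2$ has an interior maximum, where $C_1$ is a large constant. By Bony's maximum principle for $C^{1,1}$ functions \cite{Bony}, $B(w)\ge B(w')+C_1\kappa I$ on a set of positive measure. There $\sqrt{\det B(w)}\ge\sqrt{\det B(w')}+C_1\kappa$, a contradiction. Exchanging $w$ and $w'$, we conclude that
\[
\sup|w-w'|\le2\sup_{|z|=1/R}|w-w'|+Ct^2|e-e'| .
\]
Also $|w'(z)-h'(1,z)^2|\le C|x-x'|$. Multiplying by $t/n$ gives
\begin{equation}\label{cap}
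t\sup_{|y|\ge R}|\zeta|\to0 .
\end{equation}
Thus $\zeta\to\zeta_*$ in $L^2(\Sp^2)$, and $\|\zeta_*\|=1$.

\emph{Step 3: the limit.} The fields $M_i\nabla\zeta-1_G\nabla\zeta$ tend to zero in measure, hence in $L^1$. Passing to the limit in \eqref{weak} with smooth $\phi$ gives $\Delta_{\Sp^3}\zeta_*=-8\zeta_*$, that is, $\Delta_g\zeta_*=-2\zeta_*$. So $\zeta_*$ is a first spherical harmonic.

Put $f=(h'^{-4}-h^{-4})/n$. Then $f\to-4\zeta_*$ in $L^2$ and $|\nabla_gf|\le C(|\zeta|+|\nabla_g\zeta|)$. By \eqref{center}, \eqref{cap} and integration by parts,
\[
0=\int yf\,d\theta=\frac1{2\pi}\int_{|y|<R}\frac{\nabla f}{1+|y|^2}\,dy+o(1)\to-4\int y\zeta_*\,d\theta .
\]
Likewise $\int\frac{1-|y|^2}{1+|y|^2}\zeta_*\,d\theta=0$. These three conditions force $\zeta_*=0$. This contradiction proves \eqref{claim}.

\emph{Step 4: conclusion.} Subtract the identities \eqref{KW2} for the two solutions, changing $e$, $x$ and $\nu$ one at a time. By \eqref{e1}, \eqref{e3} and \eqref{L2},
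\begin{align*}
0&=(H+o(1))(x'-x)+O(t|e-e'|)+O(t\sqrt L\,n),\\
0&=atL\big(4(e_1'-e_1)+o(1)|e-e'|\big)+O(|x-x'|)+O(n).
\end{align*}
The first line and \eqref{claim} give $|x-x'|+n\le Ct|e-e'|$. Since $L\to\infty$, the second line gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sign}]
By Lemmas \ref{branch} and \ref{unique}, $\mathcal E(t)$ is a single point $s_1(t)$ for small $t$. Its graph is closed by Proposition \ref{blow}, so $s_1$ is continuous. It does not vanish, because there is no solution for $K$. Hence it has a constant sign, which we call $-\varsigma_1$. Define $s_l$ and $\varsigma_l$ in the same way at each $p_l$.

Suppose that $K_{\delta\varsigma}$ has solutions with $J\ge c$ along a sequence $\delta\to0$. By Proposition \ref{blow} and $F\ge J$, a subsequence concentrates at some $p_l$, say $p_1$, with scales $t\to0$. Take $e=\delta\varsigma$ and $e'=(s_1(t),0,\dots,0)$. Then $|e_1-e_1'|=\delta+|s_1(t)|=|e-e'|$, contradicting Lemma \ref{unique}.
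\end{proof}

\section{Existence Result}\label{sec5}

\subsection{Reduction to a graph}
In this subsection $K$ is a smooth positive Morse function satisfying \eqref{nd}. Near each critical point $p$ take Morse coordinates, in which $K=K(p)+|\xi_+|^2-|\xi_-|^2$. Choose a vector field $Y$ equal to $(\xi_+,-\xi_-)$ near these points, with $YK>0$ elsewhere and with no orbit joining two saddles.

Let $\Gr\subset\Sp^2$ consist of the local maxima, the saddles in $\Crit_-(K)$, and the two orbits ascending from each such saddle. It is a compact graph, invariant under $Y$ and disjoint from $\Crit_+(K)$. Its vertices are the maxima, and it has one edge for each saddle in $\Crit_-(K)$. Put $J=K$ on $\Sp^2$.

\begin{prop}\label{retract}
Suppose there is no solution with $J\ge c$. Then there is a continuous map $\mathcal R:\X\cup\Gr\to\X\cup\Gr$ with $J\circ\mathcal R\ge J$ which sends $\{J\ge c\}$ into $\Gr$, and which restricts to a map $\Gr\to\Gr$ homotopic to the identity.
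\end{prop}

\begin{proof}
We compose four continuous self-maps of $\X\cup\Gr$. None of them decreases $J$, and each restricts to a map $\Gr\to\Gr$ homotopic to the identity.

\emph{The map $T$.} Extend $T$ by the identity on $\Sp^2$. To check continuity, note that $T(x,t,\nu)$ is the image under $y\mapsto x+ty$ of $T\nu$, formed with $K(x+t\,\cdot)$. By (P3) and $\min K>0$, the latter stays in a compact subset of $\X$.

\emph{Near $\Crit_+(K)$.} Use a stereographic coordinate centered at such a point. By \eqref{e3}, $\partial_tF\ge t|\ln t|/C$ for small $x$ and $t$. Let $\tau\ge0$ be a small continuous function with $\tau(0)>0$, supported in a small disc disjoint from $\Gr$. Set
\[
\Phi_+(x,t,\nu)=(x,\max\{t,\tau(x)\},\nu).
\]

\emph{Near $\Crit_-(K)$.} Again use a centered stereographic coordinate, and let $\gamma_s$ be the map $(\xi_+,\xi_-)\mapsto(\xi_+,s\xi_-)$. Near the critical point, $\gamma_s$ preserves $\Gr$ and $\gamma_0$ takes values in $\Gr$. By \eqref{e1} and \eqref{e3}, for small $x,t$ and $0<s\le1$,
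\[
\frac d{ds}F(\gamma_s(x),st,\nu)\le s\big(-2|\xi_-|^2+Ct|\xi_-|-C^{-1}t^2|\ln t|\big)\le0 .
\]
Let $s=s(x,t)\in[0,1]$ be continuous, equal to $0$ near $(0,0)$ and to $1$ outside a small neighborhood. Set $\Phi_-(x,t,\nu)=(\gamma_s(x),st,\nu)$. Since $P\le1$, $J$ does not decrease, even where $s=0$.

We make these definitions in disjoint neighborhoods of the critical points in $\overline\X$, and let $\Phi_\pm$ be the identity elsewhere. Both maps are continuous by Lemma \ref{john}. Let $O_+\subset\Sp^2$ be the union of the sets $\{\tau>0\}$. Let $O_-\subset\Sp^2$ be the set of points near which one of the functions $s$ vanishes identically. The open set $O=O_+\cup O_-$ contains all critical points.

\emph{Along the rest of $\Sp^2$.} Let $\phi_s$ be the flow of $Y$. For $b\in\Sp^2$, let $\rho_s(b)$ be the path of rotations starting at the identity with angular velocity $\phi_sb\times Y(\phi_sb)$. Thus $\rho_s(b)b=\phi_sb$. For $\mu$ near $\Sp^2$, let $b(\mu)$ be the direction of its center of mass in $\R^3$, and let $\mu^s$ be the image of $\mu$ under $\rho_s(b(\mu))$.

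The derivative $\frac d{ds}F(\mu^s)$ is continuous in $(s,\mu)$ and equals $YK(\phi_sq)$ at $\mu=q\in\Sp^2$. So it is positive for $0\le s\le1$ and $\mu$ in a neighborhood of $\Sp^2\setminus O$ in $\overline\X$. Take a continuous $\chi:\overline\X\to[0,1]$ supported in that neighborhood and equal to $1$ on $\Sp^2\setminus O$. Set $\Phi_0\mu=\mu^{\chi(\mu)}$. This map is continuous on $\overline\X$. For $q\in\Sp^2$, either $K(\Phi_0q)>K(q)$ or $\Phi_0q=q\in O$.

\emph{The composition.} Let $\Phi=\Phi_-\Phi_+\Phi_0T$. We claim that, for some $\epsilon>0$, every $\mu$ with $J(\mu)\ge c$ satisfies
\[
\Phi\mu\in\Gr\quad\text{or}\quad J(\Phi\mu)\ge J(\mu)+\epsilon .
\]
Otherwise there are $\mu_j\in\X$ with $J(\mu_j)\ge c$ and $\Phi\mu_j\notin\Gr$ for which all four increments of $J$ tend to zero. We may assume that $\mu_j$ converges in $\overline\X$. A limit in $\X$ would be a solution with $J\ge c$, by Lemma \ref{mono}. So $\mu_j\to q\in\Sp^2$, and $T\mu_j\to q$. Since $\Phi_0$ preserves $P$ and $\inf P>0$, we get $K(\Phi_0q)=K(q)$. Hence $\Phi_0T\mu_j\to q\in O$. If $q\in O_+$, the increment under $\Phi_+$ is bounded away from zero. If $q\in O_-$, then $\Phi\mu_j\in\Gr$ for large $j$. Both are contradictions, which proves the claim.

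As $J\le\max K$, we may take for $\mathcal R$ a high iterate of $\Phi$.
\end{proof}

The round measures $(1-|\xi|^2)^2|\xi-q|^{-4}d\theta(q)$, $\xi\in B^3$, together with $\Sp^2$, form a copy of the closed unit ball in $\overline\X$. On this ball $J$ coincides with the continuous function $U_K:=F_K$. The \emph{cone} over a subset of $\Sp^2$ is the union of the radii ending in it.

\begin{lemm}\label{tree}
Suppose there is no solution with $J\ge c$, and let $b\ge c$.
\begin{enumerate}
\item[(i)] Two points of $\Gr$ joined by a path in $\{U_K>b\}\subset\overline{B^3}$ are joined in $\Gr\cap\{K>b\}$.
\item[(ii)] If $b$ is not a critical value and $U_K\ge c$ on the cone over $\{K>b\}$, then $\deg(\nabla K,\Crit_-(K)\cap\Omega)=1$ for every component $\Omega$ of $\{K>b\}$.
\end{enumerate}
\end{lemm}

\begin{proof}
For (i), push the path slightly into the open ball, keeping its endpoints, and apply $\mathcal R$. By construction each endpoint is joined to its image by a path in $\Gr$ along which $K$ does not decrease.

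For (ii), the set $\Gr\cap\Omega$ contains a maximum, and it is connected by (i). Suppose it contains a simple closed curve. Applying $\mathcal R$ to the cone over this curve shows that the curve is contractible in the graph $\Gr$, which is impossible. So $\Gr\cap\Omega$ is a tree with some half-open arcs attached. The vertices of the tree are the maxima in $\Omega$, each of index $1$. Its edges correspond to the saddles in $\Crit_-(K)\cap\Omega$, each of index $-1$. Hence the degree is $1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Suppose there is no solution, and fix $0<b<\max K$. The function $U_K$ is positive in the open ball. So there is $c\in(0,b/2)$ with $U_K>2c$ on the cone over $\{K\ge b/2\}$. Take $\varsigma$ from Proposition \ref{sign}, and let $S_b=\{p_l:\varsigma_l=-1\}$.

For small $\delta$, the function $K_{\delta\varsigma}$ satisfies \eqref{nd} wherever it is at least $c$, and it has no solution with $J\ge c$. Let $\tilde K$ be a smooth positive Morse function satisfying \eqref{nd} and close to $K_{\delta\varsigma}$ in $C^2$. By Proposition \ref{blow}, $\tilde K$ has no solution with $J\ge c$ if it is close enough. Also $|U_{\tilde K}-U_K|\le\|\tilde K-K\|_{C^0}$, which we may take as small as we like.

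Let $\Omega$ be a superlevel component of $K$ at a level at least $b$. For $\delta$ small and $\tilde K$ close enough, there is a corresponding component $\tilde\Omega$ for $\tilde K$ at the same level. Each $p_l$ has index $-1$. By Lemma \ref{tree}(ii) and the stability of the degree,
\[
1=\deg(\nabla\tilde K,\Crit_-(\tilde K)\cap\tilde\Omega)=\deg(\nabla K,\Crit_-(K)\cap\Omega)-\#(S_b\cap\Omega).
\]
Above each positive level $\Crit_0(K)$ is finite. So a diagonal argument as $b\to0$ gives one set $S$ satisfying \eqref{index}.

Finally, consider two components of $\{K>0\}$, and take $b$ so small that both meet $\{K>b\}$. Each contains a local maximum of $\tilde K$ lying in $\{K\ge b/2\}$. These two points are joined through the cone, on which $U_{\tilde K}>c$. By Lemma \ref{tree}(i) they are joined in $\{\tilde K>c\}\subset\{K>0\}$. So the two components coincide. \qed

\begin{proof}[Proof of the ``if'' part of Theorem \ref{iff}]
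Suppose $K=K_0\circ\psi$ has no solution, and call a saddle \emph{marked} if it lies in $\Crit_-(K)\cup S$. By \eqref{index}, every superlevel component contains one more maximum than marked saddles. Lower the level through a saddle. If $\omega=-1$, two components merge, so the saddle must be marked and $s\le0$. If $\omega=1$, the saddle is added to one component, so it must be unmarked and $s\ge0$.
\end{proof}

\section{Nonexistence Results}\label{sec6}

For scalar curvature in higher dimensions, Malchiodi and Mayer \cite{MM} obtained unsolvable Morse functions with one local maximum by perturbing a monotone function near its minimum. We use this idea for Theorem \ref{ex}. Theorem \ref{iff} allows any number of maxima, and we prove it by gluing.

\subsection{Proof of the ``only if'' part of Theorem \ref{iff}}
Assume $s(p)\in\{0,\omega(p)\}$ at every saddle. The Reeb graph of $K_0$, the space of components of its level sets, is a tree. Its vertices are the critical points $v$, labeled by $c_v=K_0(v)$.

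This labeled tree determines $K_0$ up to a diffeomorphism of $\Sp^2$. Indeed, by \cite[Section 5]{Nic}, a Morse function with the same labeled tree has the form $\lambda\circ K_0\circ\psi$, where $\lambda$ is an increasing diffeomorphism of $\R$. It fixes the critical values, so $\lambda\circ K_0-K_0$ vanishes at the critical points. Moser's path argument along the segment from $K_0$ to $\lambda\circ K_0$ then removes $\lambda$.

\emph{Construction.} For each vertex take a Riemann sphere $\Sigma_v$ with the function
\[
k_v(z)=\begin{cases}\ \frac12\ln(1+|z|^2)&\text{at a minimum},\\ -\frac12\ln(1+|z|^2)&\text{at a maximum},\\ \ \omega(v)\ln|z^2-1|+\frac12s(v)\ln(1+|z|^2)&\text{at a saddle}.\end{cases}
\]
Its only critical point is $z=0$; for saddles this follows from $|z^2-1|\le1+|z|^2$. This point is nondegenerate, with the required type and the required sign of the Laplacian. Match the poles where $k_v=+\infty$ with the edges ascending from $v$, and the other poles with the descending edges. At each pole choose a M\"obius coordinate $\zeta$ vanishing there. We scale it so that the discs $|\zeta|\le1$ are small and disjoint.

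For an edge $vv'$ with $c_v<c_{v'}$, let $\ell=(c_{v'}-c_v)/\epsilon$, and identify $\Sigma_v$ with $\Sigma_{v'}$ by $\zeta\zeta'=e^{-\ell}$. Since the graph is a tree, all the $\Sigma_v$ become one sphere. It is divided into vertex pieces and necks $0\le\tau\le\ell$, where $\tau=-\ln|\zeta|$.

Put $K^\epsilon=c_v+\epsilon k_v$ on the piece of $v$ and on the adjacent parts of the necks of length $\sqrt\ell$. On a neck, $k_v=a\tau+b+O(e^{-\tau})$ and $k_{v'}=a'(\tau-\ell)+b'+O(e^{\tau-\ell})$ in $C^1$, with $a,a'\in[1,3]$. Cut off the exponentially small terms, and interpolate in the middle by a function of $\tau$. For small $\epsilon$ this can be done so that, in the cylindrical metric,
\begin{equation}\label{neck}
\partial_\tau K^\epsilon\ge\epsilon/2,\qquad|\nabla K^\epsilon|\le C\epsilon\qquad\text{on each neck}.
\end{equation}
Then $K^\epsilon$ has the labeled Reeb tree of $K_0$ and the prescribed signs.

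On $\Sigma_v$ put $k_v^\epsilon=(K^\epsilon-c_v)/\epsilon$. It equals $k_v$ outside shrinking neighborhoods of the poles, and
\begin{equation}\label{L1}
\nabla_gk_v^\epsilon\to\nabla_gk_v\quad\text{in }L^1(\Sigma_v).
\end{equation}
On the adjacent necks this follows from \eqref{neck}. On the discs $|\zeta|\le e^{-\ell}$ it follows from the Cauchy--Schwarz inequality, because the conformally invariant Dirichlet energy of $k_v^\epsilon$ is $O(1/\epsilon)$.

\emph{Nonexistence.} Suppose that $K^\epsilon$ has solutions $\mu_\epsilon$ along a sequence $\epsilon\to0$. We may assume that $\mu_\epsilon$ converges in $\overline\X$ when viewed on each $\Sigma_v$. The identity \eqref{KW} holds with $k_v^\epsilon$ in place of $K^\epsilon$. There are three cases.

\emph{Case 1: on some $\Sigma_v$ the limit $\mu$ lies in $\X$.} By \eqref{L1}, $\int X(k_v)\,d\mu=0$ for all conformal Killing fields $X$. At an extremum this is impossible, since $z\cdot\nabla k_v$ has one sign. At a saddle $c_v>0$, so $\mu=(x,t,d\theta)$ by Lemma \ref{limit}, and therefore $I_{k_v}(x,t)=0$. But $\Delta k_v$ is a nonzero measure of one sign on $\R^2$, which contradicts \eqref{I}.

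\emph{Case 2: on some $\Sigma_v$ the limit is a point $p$ other than a pole.} By \eqref{e1} and \eqref{e3}, $\nabla k_v(p)=0$ and $\Delta k_v(p)=0$. So $v$ is a saddle, $s(v)=0$ and $p=0$. By Lemma \ref{limit}, $\osc m\to0$. Then \eqref{e2} gives $I_{k_v^\epsilon}(x,t)\to0$. Since $k_v^\epsilon=k_v$ near $0$, \eqref{L1} gives $I_{k_v}(x,t)\to0$. But $\Delta k_v=2\pi\omega(v)(\delta_1+\delta_{-1})$, so $I_{k_v}(x,t)\to4\pi\omega(v)$.

\emph{Case 3: on every $\Sigma_v$ the limit is a pole.} A tree has more vertices than edges, so some edge $vv'$ is selected by both of its endpoints. Take $X=\partial_\tau$ for this edge. On $\Sigma_v$ the densities tend to zero uniformly on $\{|\zeta|\ge1\}$. By \eqref{L1}, this set contributes $o(\epsilon)$ to $\int X(K^\epsilon)\,d\mu_\epsilon$. The same holds for $\{|\zeta'|\ge1\}$. The neck has mass $1-o(1)$, so \eqref{neck} gives $\int X(K^\epsilon)\,d\mu_\epsilon\ge\epsilon/2-o(\epsilon)$. This contradicts \eqref{KW}.

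Hence there is no solution for $K^\epsilon$ when $\epsilon$ is small. \qed

\subsection{Proof of Theorem \ref{ex}}
Fix a small $\beta>0$ and let $f(y)=|y|^4(|y|^2-1+\beta y_1)$. The origin is a strict local maximum with zero Hessian. The other critical points lie near $|y|^2=2/3$. They are a nondegenerate minimum and a nondegenerate saddle, and $\Delta f>0$ at both. Near the origin $|\Delta f|\le C|y|^2$ and $|\nabla f|\ge|y|^3$. The compact set $\{\Delta f\le0\}$ contains no other critical point, so $\Delta f\ge-C|\nabla f|^{2/3}$ on $\R^2$.

Let $K_*$ be smooth and radial, equal to $1+|y|^6$ on $B_2$, with positive radial derivative for $y\neq0$ and a nondegenerate maximum at $\infty$. Take $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and put
\[
K^\epsilon=K_*+\chi\,\big(\epsilon^6f(y/\epsilon)-|y|^6\big).
\]
Then $K^\epsilon\to K_*$ smoothly, and for small $\epsilon$ the critical points of $K^\epsilon$ are as stated. On $B_1$ we have $\Delta K^\epsilon\ge-C|\nabla K^\epsilon|^{2/3}$, uniformly in $\epsilon\le1$.

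By \eqref{KW} there is no solution for $K_*$. So by Proposition \ref{blow}, solutions for $K^\epsilon$ along a sequence $\epsilon\to0$ would concentrate at $y=0$, with $\Delta K^\epsilon(x)|\ln t|\ge-Ct^{2/3}|\ln t|\to0$. But $D(0)>0$ for $K_*$ by \eqref{Dpos}, which contradicts \eqref{rate}. \qed

\begin{thebibliography}{99}
\bibitem{And} M. T. Anderson, \emph{The Nirenberg problem of prescribed Gauss curvature on $S^2$}, Comment. Math. Helv. 96 (2021).
\bibitem{Bony} J.-M. Bony, \emph{Principe du maximum dans les espaces de Sobolev}, C. R. Acad. Sci. Paris 265 (1967).
\bibitem{Caf} L. A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity}, and \emph{Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation}, Ann. of Math. 131 (1990).
\bibitem{CL} K.-C. Chang and J.-Q. Liu, \emph{On Nirenberg's problem}, Internat. J. Math. 4 (1993).
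\bibitem{CCL} S.-Y. A. Chang, C.-C. Chen and C.-S. Lin, \emph{Extremal functions for a mean field equation in two dimension}, in Lectures on Partial Differential Equations, International Press, 2003.
\bibitem{CGY} S.-Y. A. Chang, M. J. Gursky and P. C. Yang, \emph{The scalar curvature equation on 2- and 3-spheres}, Calc. Var. PDE 1 (1993).
\bibitem{CHY} S.-Y. A. Chang, Z.-C. Han and P. C. Yang, \emph{On the prescribing $\sigma_2$ curvature equation on $\mathbb S^4$}, Calc. Var. PDE 40 (2011).
\bibitem{CY} S.-Y. A. Chang and P. C. Yang, \emph{Prescribing Gaussian curvature on $S^2$}, Acta Math. 159 (1987).
\bibitem{CD} W. Chen and W. Ding, \emph{Scalar curvatures on $S^2$}, Trans. Amer. Math. Soc. 303 (1987).
\bibitem{ChY} S.-Y. Cheng and S.-T. Yau, \emph{On the regularity of the solution of the $n$-dimensional Minkowski problem}, Comm. Pure Appl. Math. 29 (1976).
\bibitem{CW} K.-S. Chou and X.-J. Wang, \emph{The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry}, Adv. Math. 205 (2006).
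\bibitem{EGM} J. M. Espinar, J. A. G\'alvez and P. Mira, \emph{Hypersurfaces in $\mathbb H^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems}, J. Eur. Math. Soc. 11 (2009).
\bibitem{GL} P. Guan and Y. Y. Li, \emph{The Weyl problem with nonnegative Gauss curvature}, J. Differential Geom. 39 (1994).
\bibitem{Han} Z.-C. Han, \emph{Prescribing Gaussian curvature on $S^2$}, Duke Math. J. 61 (1990).
\bibitem{Iv} M. N. Ivaki, \emph{Iterations of curvature images}, Mathematika 66 (2020); arXiv:1911.04534.
\bibitem{Ji} M. Ji, \emph{On positive scalar curvature on $S^2$}, Calc. Var. PDE 19 (2004).
\bibitem{LLL} Y. Y. Li, H. Lu and S. Lu, \emph{On the $\sigma_2$-Nirenberg problem on $\mathbb S^2$}, J. Funct. Anal. 283 (2022); arXiv:2108.02375.
\bibitem{LLL2} Y. Y. Li, H. Lu and S. Lu, \emph{A Liouville theorem for M\"obius invariant equations}, arXiv:2012.15720.
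\bibitem{LNW1} Y. Y. Li, L. Nguyen and B. Wang, \emph{On the $\sigma_k$-Nirenberg problem}, arXiv:2008.08437.
\bibitem{LNW2} Y. Y. Li, L. Nguyen and B. Wang, \emph{The axisymmetric $\sigma_k$-Nirenberg problem}, J. Funct. Anal. 281 (2021).
\bibitem{Loj} S. {\L}ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES, 1965.
\bibitem{MM} A. Malchiodi and M. Mayer, \emph{Prescribing Morse scalar curvatures: pinching and Morse theory}, Comm. Pure Appl. Math. 76 (2023).
\bibitem{Nic} L. I. Nicolaescu, \emph{Counting Morse functions on the 2-sphere}, Compos. Math. 144 (2008); section number as in arXiv:math/0512496.
\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.
\end{thebibliography}

\end{document}
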